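\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{eucal}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\capF}{\mathcal{F}}
\newcommand{\capX}{\mathcal{X}}
\newcommand{\capY}{\mathcal{Y}}
\newcommand{\ModR}{\mathsf{Mod}_{\capR}}
\newcommand{\AlgO}{\mathsf{Alg}_{\capO}}
\newcommand{\TQ}{{\mathsf{TQ}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\fib}{fib}

\title[$\TQ$-completion and the Taylor tower via smash powers]{Comparing $\TQ$-completion with the Taylor tower of the identity via smash powers}
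\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schonsheck's theorem that, for an operadic algebra $A$ in spectra with $0$-connected $\TQ$-homology, the Taylor tower of the identity at $A$ converges to the $\TQ$-completion of $A$. The proof rests on a Leibniz rule for smash powers and uses no Blakers--Massey theorem. It also shows that the $n$th stages of the two towers are related by an $(n+1)$-connected map, with no connectivity hypothesis on $A$ itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $\capR$ be a commutative symmetric ring spectrum and $\capO$ an operad in $\capR$-modules with $\capO[0]=\ast$. We take both to be $(-1)$-connected; see Assumption \ref{assumption}. Two towers approximate an $\capO$-algebra $A$, and each begins with its topological Quillen homology $\TQ(A)$. One is Goodwillie's Taylor tower $\{P_n(\id)A\}$, with homotopy limit $P_\infty(\id)A$. The other consists of the partial totalizations $\TQ_nA$ of the cosimplicial resolution of $A$ by iterates of $\TQ$, and its homotopy limit is the $\TQ$-completion $A^\wedge_\TQ$. This note gives an elementary proof of the main theorem of \cite{Schonsheck}, which compares the two limits.

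\begin{thm}[Schonsheck]\label{thm_main}
Let $A$ be a $(-1)$-connected cofibrant $\capO$-algebra such that $\TQ(A)$ is $0$-connected. Then $P_\infty(\id)A$ and $A^\wedge_\TQ$ are naturally weakly equivalent.
\end{thm}

What we prove is the following sharper statement.

\begin{thm}\label{thm_towers}
For every $\capO$-algebra $A$ there is a natural map of towers
\[
\{\TQ_{n-1}A\}_{n\geq 1}\longrightarrow\{P_n(\id)A\}_{n\geq 1}
\]
in the $\infty$-category of $\capO$-algebras. If $\TQ(A)$ is $0$-connected, then its $n$th term is $(n+1)$-connected, and the induced map $A^\wedge_\TQ\to P_\infty(\id)A$ is an equivalence.
\end{thm}

\noindent
{\bf Relationship to previous work.} Following Arone--Kankaanrinta \cite{AK}, Schonsheck computes the limit of the double tower $P_n(\TQ_m)A$ in two ways. One computation uses the cubical estimates of Blomquist \cite{Blomquist}. The other is a double induction with the higher Blakers--Massey theorem of Ching--Harper \cite{CH_excision} and its dual. Carr--Harper \cite{Carr_Harper} extend the theorem to retractive algebras by estimates of the same kind. We keep the diagonal of this double tower, and the statement of Proposition \ref{prop_beta} is due to Schonsheck for $(-1)$-connected algebras. However, both sets of estimates are replaced by Proposition \ref{prop_key}, whose proof takes two paragraphs. The resulting bound grows along the diagonal, unlike the one in \cite{Schonsheck}, so the rest of the double tower is not needed.

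A second approach goes through the tower of operadic truncations $\tau_n\capO\circ_\capO A$. When $\capO[1]$ is the unit, Heuts \cite[11.1]{Heuts} shows that its limit is $A^\wedge_\TQ$, provided that it converges on all trivial algebras. A proof of Theorem \ref{thm_main} along those lines would combine an interchange of limits with the description of the layers of that tower, its convergence theorem \cite{Harper_Hess}, and its identification with the Taylor tower \cite{Kuhn_Pereira,Ogle_Schonsheck}. We use none of these. In particular, we never compute a stage or a layer of the Taylor tower of the identity, and we do not need to know that $\TQ$ is stabilization.

Two of our tools are borrowed. The operator $\delta$ of Section \ref{sec_outline} is Bousfield--Kan's derivation of a functor \cite{BK_ring,BK_pairings}. Donovan \cite{Donovan} uses it to prove that connected simplicial commutative algebras are Andr\'e--Quillen complete. He identifies its iterates with the fibers of the maps to the partial totalizations, as we do, and shows that the $n$th iterate maps into the $(n+1)$st power of the algebra. Proposition \ref{prop_key} is a homotopical relative of that observation. The idea of commuting $P_n$ past the bar resolution appears, for example, in \cite[Section 4]{Ogle_Schonsheck}.

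\section{Outline of the main argument}\label{sec_outline}

The coaugmentations $\id\to\TQ_{n-1}$ and the natural maps $G\to P_nG$ give maps of towers
\begin{equation}\label{eqn_zigzag}
\TQ_{n-1}A\xrightarrow{\ \alpha_n\ }P_n(\TQ_{n-1})A\xleftarrow{\ \beta_n\ }P_n(\id)A\qquad(n\geq 1).
\end{equation}
To study them we pass to underlying $\capR$-modules. Write $V\colon\AlgO\to\ModR$ for the forgetful functor, and for any functor $G\colon\AlgO\to\ModR$ put
\[
\delta G:=\fib(G\to G\circ\TQ),
\]
using the Hurewicz map $\id\to\TQ$. The key point (Proposition \ref{prop_key}) is that if $G$ is built from the smash powers $A\mapsto A^{\wedge r}$ with $r\geq n$, then $\delta G$ is built from those with $r\geq n+1$. This has two consequences.

First, the fiber of $A\to\TQ_{n-1}A$ is built from the powers $A^{\wedge r}$ with $r>n$. These are annihilated by $P_n$, so $\beta_n$ is an equivalence (Proposition \ref{prop_beta}). Second, $\TQ_{n-1}A$ is built from the powers $\TQ(A)^{\wedge r}$. Here $P_n$ retains those with $r\leq n$ and annihilates the others, so $\alpha_n$ has $n$-connected fiber when $\TQ(A)$ is $0$-connected (Proposition \ref{prop_alpha}).

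\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_towers}]
By Proposition \ref{prop_beta}, we may form the map of towers $\beta^{-1}\alpha$. Suppose that $\TQ(A)$ is $0$-connected. By Proposition \ref{prop_alpha}, the fiber $Z_n$ of the $n$th map is $n$-connected. Thus each tower of groups $\{\pi_qZ_n\}_n$ is eventually zero, and the Milnor sequence gives $\holim_nZ_n\simeq\ast$. Hence $A^\wedge_\TQ\to P_\infty(\id)A$ is an equivalence of $\capR$-modules, and therefore of $\capO$-algebras.
\end{proof}

\section{Background and preliminaries}\label{sec_background}

Our standing hypotheses are those of \cite{Schonsheck}.

\begin{assumption}\label{assumption}
We have $\capO[0]=\ast$, and the spectra $\capR$ and $\capO[r]$ are $(-1)$-connected. Each component $I[r]\to\capO[r]$ of the unit of $\capO$ is a flat stable cofibration between flat stable cofibrant $\capR$-modules. Algebras carry the positive flat stable model structure.
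\end{assumption}

The truncation $\capO\to\tau_1\capO$ to arity one induces an adjunction $(Q,U)$ between $\capO$-algebras and left $\capO[1]$-modules. The functor $\TQ$ is the derived composite $UQ$, and the Hurewicz map $\eta\colon\id\to\TQ$ is the derived unit. The cofibrancy condition provides a point-set monad which models $\TQ$ and preserves cofibrant algebras and weak equivalences between them \cite[3.16, 5.49]{Harper_Hess}. Its iterates form the cosimplicial resolution $\id\to\TQ^{\bullet+1}$, whose cofaces insert a copy of $\eta$. By definition,
\[
\TQ_n=\holim_{\Delta^{\leq n}}\TQ^{\bullet+1},\qquad
A^\wedge_\TQ=\holim_{\Delta}\TQ^{\bullet+1}A\simeq\holim_n\TQ_nA.
\]

From now on $\AlgO$ and $\ModR$ denote the underlying $\infty$-categories, so all limits, colimits and smash products (over $\capR$) are derived. A map is $(n+1)$-connected if its fiber is $n$-connected. Let $F$ be the free algebra functor, left adjoint to $V$, and put $H:=V\circ\TQ$. We use three standard facts about algebras.

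\begin{enumerate}[label=(A\arabic*), itemsep=3pt]
\item\label{A1} The functor $V$ detects equivalences and preserves limits, filtered colimits and geometric realizations. The bar resolution $|(FV)^{\bullet+1}|\to\id$ is an equivalence. See \cite[1.6, 1.8]{Harper} for the statements about realizations, and \cite[Sections 6--7]{Harper_Hess} for their extension to $\capR$-modules.
\item\label{A2} The functor $H$ preserves colimits. Indeed, it is the left adjoint $Q$ followed by restriction of scalars from $\capO[1]$ to $\capR$.
\item\label{A3} On a free algebra, the Hurewicz map $VF(Y)\to HF(Y)$ is, naturally in $Y$, the projection
\[
\bigvee_{r\geq1}\big(\capO[r]\wedge Y^{\wedge r}\big)_{h\Sigma_r}\longrightarrow\capO[1]\wedge Y.
\]
Indeed, for cofibrant $Y$ it is the map $\capO\circ(Y)\to\tau_1\capO\circ(Y)$, and in the positive model structure the orbits that occur are homotopy orbits (see, e.g., \cite{PS}).
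\end{enumerate}

\section{Functor calculus and smash powers}\label{sec_calculus}

We recall the construction of $P_n$ from \cite[Section 1]{Goodwillie3} and \cite[6.1.1]{Lurie}. Let $W=\{1,\dots,n+1\}$, and let $\capX(A)$ be the strongly cocartesian $W$-cube in $\AlgO$ with $\capX_\emptyset(A)=A$ and $\capX_{\{i\}}(A)=\ast$ for $i\in W$. For a functor $G$ from $\AlgO$ to $\AlgO$ or $\ModR$, set
\[
T_nG(A)=\holim_{\emptyset\neq S\subseteq W}G(\capX_S(A)),\qquad
P_nG=\operatorname{colim}(G\to T_nG\to T_n^2G\to\cdots).
\]
The map $G\to P_nG$ is universal among maps to $n$-excisive functors, that is, functors taking strongly cocartesian $W$-cubes to cartesian cubes \cite[6.1.1.10]{Lurie}. For $G\colon\AlgO\to\AlgO$ we have $V\circ P_nG\simeq P_n(V\circ G)$, by \ref{A1}.

Let $\capF$ be the stable $\infty$-category of functors $\AlgO\to\ModR$, with the objectwise smash product. Finite limits commute with all colimits in $\ModR$, so \emph{both $P_n$ and $\delta$ preserve colimits in $\capF$}.

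The following lemma is a case of \cite[3.1, 3.2]{Goodwillie3}. We include its proof for completeness.

\begin{lem}\label{lem_powers}
Let $E\in\capF$ satisfy $E(\ast)\simeq\ast$, and let $r,n\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $r>n$, then $P_n(E^{\wedge r})\simeq\ast$.
\item If $r\leq n$ and $E$ preserves colimits, then $E^{\wedge r}\to P_n(E^{\wedge r})$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a surjection $f\colon\{1,\dots,r\}\to W$. The natural map of $W$-cubes
\[
\bigwedge_{j=1}^rE\big(\capX_{S\cap\{f(j)\}}(A)\big)\longrightarrow E\big(\capX_S(A)\big)^{\wedge r}
\]
is the identity at $S=\emptyset$, and its source is trivial at every $S\neq\emptyset$. Thus $E^{\wedge r}\to T_n(E^{\wedge r})$ factors through the zero functor, and so does $E^{\wedge r}\to P_n(E^{\wedge r})$. By universality, the identity of $P_n(E^{\wedge r})$ is null.

(ii) Let $\capY$ be the image under $E$ of a strongly cocartesian $W$-cube. Then $\capY$ is the wide pushout of the cubes $S\mapsto\capY_{S\cap\{i\}}$, for $i\in W$, under the constant cube $\capY_\emptyset$. Hence $\capY^{\wedge r}$ is a colimit of cubes that each depend on at most $r$ of the $n+1$ coordinates. Each of these is constant in some direction, and so is cocartesian. Therefore $\capY^{\wedge r}$ is cocartesian, and by stability it is cartesian. Thus $E^{\wedge r}$ is $n$-excisive.
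\end{proof}

Here is the meaning of ``built from'' in Section \ref{sec_outline}.

\begin{defn}
For $E\in\capF$ and $n\geq1$, let $\gen{E}_n$ be the smallest full subcategory of $\capF$ that contains $E^{\wedge r}$ for all $r\geq n$ and is closed under small colimits and extensions.
\end{defn}

Closure under extensions means that the middle term of a cofiber sequence belongs to the subcategory if the outer terms do. Note that we do not close under desuspension.

Suppose that $\Phi$ is a colimit-preserving functor from $\capF$ to $\capF$ or $\ModR$, and that $\mathcal{C}$ is a class in the target closed under colimits and extensions. Then $\Phi^{-1}\mathcal{C}$ is closed under them too. So the inclusion $\Phi\gen{E}_n\subseteq\mathcal{C}$ can be \emph{checked on the generators} $E^{\wedge r}$. Doing this in one variable at a time gives the first of the inclusions
\begin{equation}\label{eqn_products}
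\gen{E}_m\wedge\gen{E}_n\subseteq\gen{E}_{m+n},\qquad
\capO[r]\wedge\gen{E}_n\subseteq\gen{E}_n.
\end{equation}
The second holds because the $(-1)$-connected module $\capO[r]$ is obtained from $\capR$ by iterated colimits.

\section{Analysis of the maps $\alpha_n$ and $\beta_n$}\label{sec_analysis}

In this section we derive the two assertions about \eqref{eqn_zigzag} from the next proposition, which is proved in Section \ref{sec_key}.

\begin{prop}\label{prop_key}
For every $n\geq1$ we have $\delta\gen{V}_n\subseteq\gen{V}_{n+1}$. Consequently, $\delta^jV\in\gen{V}_{j+1}$ for all $j\geq0$.
\end{prop}

\begin{lem}\label{lem_sequence}
For $n\geq1$, the map $V\to V\circ\TQ_{n-1}$ has fiber in $\gen{V}_{n+1}$ and target in $\gen{H}_1$.
\end{lem}

\begin{proof}
A limit over $\Delta^{\leq n-1}$ may be computed by restricting along the functor $S\mapsto[\,|S|-1\,]$ from the poset of nonempty subsets of $\{1,\dots,n\}$; see \cite[6.7]{Sinha} or \cite[1.2.4.17]{Lurie}. So the fiber in question is the total fiber of the $n$-cube of cofaces
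\[
S\longmapsto V\circ K_1(S)\circ\dots\circ K_n(S),\qquad
K_i(S)=\begin{cases}\TQ&\text{if }i\in S,\\ \id&\text{if }i\notin S,\end{cases}
\]
whose edges are induced by $\eta$. Taking fibers in the first direction leaves the $(n-1)$-cube $\delta V\circ K_2\circ\dots\circ K_n$. After $n$ such steps, we find that the total fiber, with its map to $V$, is the composite
\[
\delta^nV\to\delta^{n-1}V\to\dots\to\delta V\to V.
\]
The first claim now follows from Proposition \ref{prop_key}.

The functor $V\circ\TQ_{n-1}$ is the cofiber of this composite. It is therefore an iterated extension of the cofibers of the individual maps, which are $(\delta^jV)\circ\TQ$ for $0\leq j<n$. Each $\delta^jV$ lies in $\gen{V}_1$ by Proposition \ref{prop_key}. Precomposition with $\TQ$ preserves colimits and takes $V^{\wedge r}$ to $H^{\wedge r}$, so it takes $\gen{V}_1$ into $\gen{H}_1$. This gives the second claim.
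\end{proof}

\begin{prop}\label{prop_beta}
The map $\beta_n$ is an equivalence for every $A$ and every $n\geq1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_powers}(i), $P_n$ annihilates the generators of $\gen{V}_{n+1}$, and hence all of it. By Lemma \ref{lem_sequence}, it annihilates the fiber of $V\to V\circ\TQ_{n-1}$.
\end{proof}

\begin{prop}\label{prop_alpha}
If $\TQ(A)$ is $0$-connected, then the fiber of $\alpha_n$ is $n$-connected for every $n\geq1$.
\end{prop}

\begin{proof}
Define $\Phi\colon\capF\to\ModR$ by $\Phi(G)=\fib\big(G(A)\to P_nG(A)\big)$, so that the fiber of $\alpha_n$ is $\Phi(V\circ\TQ_{n-1})$. The functor $\Phi$ preserves colimits, and $n$-connected modules are closed under colimits and extensions. By Lemma \ref{lem_sequence}, it is enough to show that $\Phi(H^{\wedge r})$ is $n$-connected for all $r\geq1$. Lemma \ref{lem_powers} and \ref{A2} give
\[
\Phi(H^{\wedge r})\simeq\begin{cases}\ast&\text{if }r\leq n,\\ H(A)^{\wedge r}&\text{if }r>n.\end{cases}
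\]
Since $H(A)$ is $0$-connected and $\capR$ is $(-1)$-connected, $H(A)^{\wedge r}$ is $(r-1)$-connected.
\end{proof}

\begin{rem}
The convergence theorems for $0$-connected algebras have not been used, and they follow from the argument. If $A$ is $0$-connected, then every functor in $\gen{V}_{n+1}$ has $n$-connected value at $A$. So $A\to\TQ_{n-1}A$ is $(n+1)$-connected by Lemma \ref{lem_sequence}. Together with Theorem \ref{thm_towers}, this recovers the equivalences $A\simeq A^\wedge_\TQ$ and $A\simeq P_\infty(\id)A$ known from \cite{CH_Koszul,CH_excision}.
\end{rem}

\section{Proof of Proposition \ref{prop_key}}\label{sec_key}

We treat $V$ using the bar resolution, and then its powers using a Leibniz rule.

\begin{proof}[Proof of Proposition \ref{prop_key}]
We first show that $\delta V\in\gen{V}_2$. If $G\in\gen{V}_1$, then $(\capO[r]\wedge G^{\wedge r})_{h\Sigma_r}$ lies in $\gen{V}_r$, by \eqref{eqn_products} and closure under colimits. By \ref{A3}, the wedge of these functors over $r\geq1$ is $V\circ F\circ G$, and their wedge over $r\geq2$ is $(\delta V)\circ F\circ G$. Hence
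\[
V\circ F\circ G\in\gen{V}_1\qquad\text{and}\qquad(\delta V)\circ F\circ G\in\gen{V}_2.
\]
By induction, the first statement gives $V\circ(FV)^p\in\gen{V}_1$ for all $p\geq0$. The second then gives $(\delta V)\circ(FV)^{p+1}\in\gen{V}_2$. By \ref{A1} and \ref{A2}, the functor $\delta V=\fib(V\to H)$ preserves geometric realizations, and so
\[
\delta V\simeq\big|(\delta V)\circ(FV)^{\bullet+1}\big|\in\gen{V}_2.
\]
It also follows that $H$, the cofiber of $\delta V\to V$, lies in $\gen{V}_1$.

Since $\delta$ preserves colimits, it remains to check that $\delta(V^{\wedge r})\in\gen{V}_{r+1}$ for all $r\geq1$. This functor is the fiber of $V^{\wedge r}\to H^{\wedge r}$. Changing one factor at a time, write that map as
\[
V^{\wedge r}\to H\wedge V^{\wedge(r-1)}\to\dots\to H^{\wedge(r-1)}\wedge V\to H^{\wedge r}.
\]
Then $\delta(V^{\wedge r})$ is an iterated extension of the fibers of these $r$ maps, namely
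\[
H^{\wedge a}\wedge\delta V\wedge V^{\wedge b},\qquad a+b=r-1.
\]
By \eqref{eqn_products}, each of these lies in $\gen{V}_{a+2+b}=\gen{V}_{r+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
G.~Arone and M.~Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, Stable and unstable homotopy (Toronto, 1996), Fields Inst. Commun. 19, Amer. Math. Soc., 1998, 1--30.

\bibitem{Blomquist}
J.~R. Blomquist, \emph{Iterated delooping and desuspension of structured ring spectra}, preprint, 2019.

\bibitem{BK_ring}
A.~K. Bousfield and D.~M. Kan, \emph{The homotopy spectral sequence of a space with coefficients in a ring}, Topology 11 (1972), 79--106.

\bibitem{BK_pairings}
A.~K. Bousfield and D.~M. Kan, \emph{Pairings and products in the homotopy spectral sequence}, Trans. Amer. Math. Soc. 177 (1973), 319--343.

\bibitem{Carr_Harper}
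M.~B. Carr and J.~E. Harper, \emph{Functor calculus completions for retractive operadic algebras in spectra}, arXiv:2407.01819.

\bibitem{CH_excision}
M.~Ching and J.~E. Harper, \emph{Higher homotopy excision and Blakers--Massey theorems for structured ring spectra}, Adv. Math. 298 (2016), 654--692.

\bibitem{CH_Koszul}
M.~Ching and J.~E. Harper, \emph{Derived Koszul duality and $\TQ$-homology completion of structured ring spectra}, Adv. Math. 341 (2019), 118--187.

\bibitem{Donovan}
M.~Donovan, \emph{Connected simplicial algebras are Andr\'e--Quillen complete}, arXiv:1410.8244.

\bibitem{Goodwillie3}
T.~G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.

\bibitem{Harper}
J.~E. Harper, \emph{Bar constructions and Quillen homology of modules over operads}, Algebr. Geom. Topol. 10 (2010), 87--136.

\bibitem{Harper_Hess}
J.~E. Harper and K.~Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013), 1325--1416.

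\bibitem{Heuts}
G.~Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem{Kuhn_Pereira}
N.~J. Kuhn and L.~A. Pereira, \emph{Operad bimodules and composition products on Andr\'e--Quillen filtrations of algebras}, Algebr. Geom. Topol. 17 (2017), 1105--1130.

\bibitem{Lurie}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Ogle_Schonsheck}
C.~Ogle and N.~Schonsheck, \emph{On the chromatic localization of the homotopy completion tower for $\capO$-algebras}, New York J. Math. 28 (2022), 1042--1056.

\bibitem{PS}
D.~Pavlov and J.~Scholbach, \emph{Symmetric operads in abstract symmetric spectra}, J. Inst. Math. Jussieu 18 (2019), 707--758.

\bibitem{Schonsheck}
N.~Schonsheck, \emph{$\TQ$-completion and the Taylor tower of the identity functor}, arXiv:2011.00570.

\bibitem{Sinha}
D.~P. Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009), 945--980.

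\end{thebibliography}

\end{document}
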